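\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\HH}{H}
\newcommand\RH{\widetilde{\HH}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Proj{\mathbb{P}}
\newcommand\Tits{\mathcal{T}}

\title{A short proof of homological vanishing\\ for the Steinberg representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
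We give a short proof of the theorem of Ash--Putman--Sam that the homology of a split classical group over a field with Steinberg coefficients vanishes in a range. One induction handles all five families of groups, and the only calculation concerns a triangle in a projective plane.
\end{abstract}

\section{Introduction}

Fix a field $k$, and let $G_n$ be one of the groups
\[
\GL_n(k), \quad \SL_n(k), \quad \Sp_{2n}(k), \quad \SO_{n,n}(k), \quad \SO_{n,n+1}(k).
\]
The parabolic subgroups of $G_n$ form a simplicial complex, the Tits building. By the Solomon--Tits theorem, its reduced homology with coefficients in a commutative ring $R$ lives in a single degree. This homology group is the {\em Steinberg representation} $\St(G_n;R)$. The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{Ash--Putman--Sam \cite[Theorem 1.1]{APS}}]
\label{theorem:main}
For each of the five families above, each field $k$, and each commutative ring $R$, the following hold for all $i \geq 0$.
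\begin{enumerate}
\item[\rm (a)] If $n \geq 2i+2$, then $\HH_i(G_n;\St(G_n;R)) = 0$.
\item[\rm (b)] The $R$-module $\HH_i(G_{2i};\St(G_{2i};R))$ surjects onto $\HH_i(G_{2i+1};\St(G_{2i+1};R))$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{APS}, the special orthogonal groups consist of all isometries of determinant $1$, even in characteristic $2$.
\end{remark}

The proof in \cite{APS} studies the spectral sequence for the action of $G_n$ on a complex of partial bases or partial isotropic bases. It relies on connectivity theorems for these complexes, and it reaches the stated range through a long calculation of one differential. Miller--Nagpal--Patzt \cite{MNP} reproved the case of $\GL_n$ by showing that the Steinberg representations form a Koszul monoid. Galatius--Kupers--Randal-Williams \cite{GKRW} used $E_\infty$-cells to treat $\GL_n$ over connected semi-local rings with infinite residue fields.

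The closest work to ours is that of Miller--Patzt--Putman \cite{MPP}, who prove a vanishing theorem for all reductive groups. They replace partial bases with a resolution of the Steinberg representation, inspired by \cite{MPW}, and analyze the resulting spectral sequence separately in type $\mathrm{A}$, in types $\mathrm{B}$ and $\mathrm{C}$, and in type $\mathrm{D}$. For $\SO_{n,n}$ they obtain the smaller range $n \geq 2i+3$. Like them, we work with the building itself and induct through Levi subgroups. Our proof has no differentials to calculate, and it gives the full range in every type.

Here is the idea. Given a set $D$ of dimensions, keep only those vertices of the building whose dimension lies in $D$, and let $Z_D$ be the top homology of what remains. Adding one dimension to $D$ gives a short exact sequence whose middle term is induced from parabolic subgroups. After tensoring with the Steinberg representation, a theorem of Reeder replaces these by their Levi subgroups. If one adds the dimensions $1,2,3,\ldots$ in turn, then one meets the coinvariants $(\St(A) \otimes \St(A))_{\GL(A)}$ of subspaces $A$. These are $\Z$ rather than $0$ \cite[Theorem C]{GKRW}, so they have to be cancelled against each other. The new step is to add {\em only the dimensions that have the same parity as $n$}. The corresponding coinvariants then vanish (Lemma \ref{lemma:coinvariants}), and there is nothing to cancel.

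\paragraph{Outline.}
Standard material is collected in \S \ref{section:background}. We construct our exact sequence in \S \ref{section:sequence}, show that the coinvariants vanish in \S \ref{section:coinvariants}, and prove Theorem \ref{theorem:main} in \S \ref{section:vanishing}.

\paragraph{Conventions.}
Tensor products and the homology of spaces are taken over $\Z$; the ring $R$ returns only in the last step. We set $\RH_{-1}(\emptyset) = \Z$. Buildings are not required to be thick.

\section{Background and notation}
\label{section:background}

We fix notation in \S \ref{section:notation} and state three standard facts in \S \ref{section:facts}.

\subsection{Buildings and Levi subgroups}
\label{section:notation}

Let $V = V_n$ be the standard representation of $G = G_n$. In the {\em linear cases} $\GL_n$ and $\SL_n$, we have $V = k^n$, and we call every subspace isotropic. In the three {\em polar cases}, $V$ carries a symplectic form or one of the quadratic forms $\sum_{j=1}^n x_j y_j$ and $z^2 + \sum_{j=1}^n x_j y_j$. A subspace is then isotropic if the form is identically zero on it.

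Let $\Tits(V)$ be the complex of flags of nonzero proper isotropic subspaces of $V$. This is a spherical building \cite[Chapters 6 and 7]{Tits}. Its rank $r$ is $n-1$ in the linear cases and $n$ in the polar cases. The {\em type} of a vertex is its dimension, so the types are $1,\ldots,r$. Define
\[
\St(V) = \RH_{r-1}(\Tits(V)) \quad \text{for $n \geq 1$}, \qquad \St(V_0) = \Z.
\]
For an isotropic subspace $A$, the symbols $\Tits(A)$ and $\St(A)$ refer to the linear case.

\begin{remark}
The complex $\Tits(V)$ is the Tits building of $G$, up to a subdivision when $G = \SO_{n,n}(k)$. Thus $\St(G;R) = \St(V) \otimes R$. The one exception is $\SO_{1,1}(k)$, whose Tits building is empty while $\Tits(V)$ is two points. Both definitions then give a module of rank one, which is all that we will use about this group.
\end{remark}

An {\em opposite pair} $(A,A')$ consists of two opposite vertices of $\Tits(V)$. Each such pair determines a subspace $W$ of $V$ as follows.
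\begin{itemize}
\item In the linear cases, opposite means that $V = A \oplus A'$. We set $W = A'$.
\item In the polar cases, opposite means that the associated bilinear form pairs $A$ and $A'$ perfectly. We set $W = (A \oplus A')^{\perp}$.
\end{itemize}
Put $s = \dim A$. Then $W \cong V_{n-s}$, by Witt's theorem in the polar cases. Write $G(W) \cong G_{n-s}$ for the corresponding group, and let $L$ be the $G$-stabilizer of $(A,A')$. We have $L = \GL(A) \times G(W)$, except that for $\SL_n$ the group $L$ is the determinant one subgroup of $\GL(A) \times \GL(W)$. In every case, $G(W)$ is normal in $L$ and
\[
\SL(A) \times G(W) \subset L.
\]
The links of $A$ and $A'$ are both $L$-equivariantly isomorphic to a join:
\begin{equation}
\label{eqn:links}
\Lk A \cong \Tits(A) * \Tits(W) \cong \Lk A'.
\end{equation}
Indeed, in the linear cases $V/A \cong W$ and $V/A' \cong A$. In the polar cases, $A^{\perp}/A \cong W \cong A'^{\perp}/A'$, and taking annihilators identifies $\Tits(A')$ with $\Tits(A)$.

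\subsection{Three standard facts}
\label{section:facts}

\begin{theorem}[{Solomon--Tits \cite[Theorem 4.73]{AB}}]
\label{theorem:solomontits}
The reduced homology of a spherical building of rank $r$ is concentrated in degree $r-1$, where it is spanned by the fundamental classes of apartments.
\end{theorem}

The second fact is a form of Reeder's theorem \cite[Proposition 1.1]{Reeder}. Since $\SO_{n,n}$ as defined above is disconnected in characteristic $2$, we include a proof. It is the familiar argument by geodesic contraction (cf.\ \cite{CLT}).

\begin{lemma}
\label{lemma:reeder}
For each vertex $A$ of $\Tits(V)$, there is an isomorphism
\[
\St(V) \cong \bigoplus_{A' \text{ opposite } A} \RH_{r-2}(\Lk A').
\]
These isomorphisms are natural with respect to the action of $G$. The summand indexed by $A'$ is isomorphic to $\St(A) \otimes \St(W)$ as an $L$-module.
\end{lemma}

\begin{proof}
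The building $\Tits = \Tits(V)$ has a $\mathrm{CAT}(1)$ metric in which the apartments are unit spheres \cite[Theorem II.10A.4]{BH}. Every point shares an apartment with $A$, so the open ball $U$ of radius $\pi$ about $A$ is the complement of the vertices opposite $A$. This ball contracts to $A$ along geodesics. Hence $\St(V) \cong \HH_{r-1}(\Tits,U)$, and excision identifies the latter with the indicated direct sum. Both steps are natural. The last assertion follows from \eqref{eqn:links}.
\end{proof}

The third fact is the corner of the Hochschild--Serre spectral sequence \cite[Theorem VII.6.3]{Brown}. A subscript denotes coinvariants.

\begin{lemma}
\label{lemma:corner}
Let $N$ be a normal subgroup of a group $L$, let $M$ be an $L$-module, and let $c \geq 0$. If $\HH_i(N;M) = 0$ for $i<c$, then $\HH_i(L;M) = 0$ for $i<c$ and $\HH_c(L;M) \cong \HH_c(N;M)_L$.
\end{lemma}

\section{An exact sequence}
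\label{section:sequence}

This section constructs the exact sequence (Lemma \ref{lemma:sequence}) that drives the proof.

Let $X$ be a spherical building and let $D$ be a set of vertex types. Write $X_D$ for the full subcomplex on the vertices with type in $D$. It has dimension $|D|-1$, so
\[
Z_D(X) = \RH_{|D|-1}(X_D)
\]
is a free abelian group. Note that $Z_{\emptyset}(X) = \Z$. The following is a standard instance of type selection; see Bj\"orner \cite{Bjorner} for much more about these complexes.

\begin{lemma}
\label{lemma:selection}
The reduced homology of $X_D$ is concentrated in degree $|D|-1$. For each type $s \notin D$, there is a natural exact sequence
\[
0 \longrightarrow Z_{D \cup \{s\}}(X) \longrightarrow \bigoplus_{v \text{ of type } s} Z_D(\Lk v) \longrightarrow Z_D(X) \longrightarrow 0.
\]
\end{lemma}

\begin{proof}
We induct on the number of types missing from $D$, for all spherical buildings at once. If none is missing, use Theorem \ref{theorem:solomontits}. Otherwise, let $s \notin D$ be a type. We obtain $X_{D \cup \{s\}}$ from $X_D$ by coning off $(\Lk v)_D$ for each vertex $v$ of type $s$. This gives a long exact sequence
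\[
\cdots \to \RH_{j+1}(X_{D \cup \{s\}}) \to \bigoplus_v \RH_j((\Lk v)_D) \to \RH_j(X_D) \to \RH_j(X_{D \cup \{s\}}) \to \cdots.
\]
Each $\Lk v$ is a spherical building whose types are those of $X$ other than $s$. By induction, $(\Lk v)_D$ has reduced homology only in degree $|D|-1$, and $X_{D \cup \{s\}}$ has it only in degree $|D|$. Since $\dim X_D = |D|-1$, both assertions follow.
\end{proof}

We abbreviate $Z_D(\Tits(V))$ to $Z_D(V)$.

\begin{lemma}
\label{lemma:sequence}
Let $D$ be a set of types of $\Tits(V)$ and let $s \notin D$ be a type. For each $i$, there is an exact sequence
\begin{multline*}
\bigoplus_{(A,A')} \HH_i\bigl(L;\St(A) \otimes \St(W) \otimes Z_D(\Lk A)\bigr) \\
\longrightarrow \HH_i\bigl(G;\St(V) \otimes Z_D(V)\bigr) \longrightarrow \HH_{i-1}\bigl(G;\St(V) \otimes Z_{D \cup \{s\}}(V)\bigr).
\end{multline*}
The sum is over representatives for the $G$-orbits of opposite pairs with $\dim A = s$.
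\end{lemma}

\begin{proof}
Tensor the sequence of Lemma \ref{lemma:selection} with the free abelian group $\St(V)$, and take the long exact sequence in the homology of $G$. By Lemma \ref{lemma:reeder}, the middle module is
\[
\bigoplus_{A} \St(V) \otimes Z_D(\Lk A) \cong \bigoplus_{A} \ \bigoplus_{A' \text{ opposite } A} \St(A) \otimes \St(W) \otimes Z_D(\Lk A).
\]
The group $G$ permutes the summands on the right as it permutes the pairs $(A,A')$. Shapiro's lemma \cite[Proposition III.6.2]{Brown} thus identifies the homology of this module with the first term above.
\end{proof}

\section{Killing the coinvariants}
\label{section:coinvariants}

We now specialize to sets $D$ that contain every other dimension. For $0 \leq d \leq r$, define
\[
Y_d(V) = Z_D(V), \quad \text{where $D$ consists of the positive integers among $d, d-2, d-4, \ldots$.}
\]
Thus $Y_0(V) = \Z$, and $Y_1(V)$ is spanned by the differences of vertices of type $1$. This section proves the following.

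\begin{lemma}
\label{lemma:coinvariants}
If $A$ is a $k$-vector space of dimension $d \geq 2$, then
\[
\bigl(\St(A) \otimes Y_{d-2}(A)\bigr)_{\SL(A)} = 0.
\]
\end{lemma}

The case $d=2$ goes back to Lee--Szczarba \cite[Theorem 4.1]{LS}. The case $d=3$ takes the place of the calculation in \cite[\S 6]{APS} and of the rank $2$ surjectivity result in \cite{MPP}.

\begin{proof}
We will use the following transvections. Let $x,y,u$ be distinct collinear points of $\Proj(A)$, and let $P$ be a hyperplane containing $u$ but not $y$. Choose representatives with $\vec{x} = \vec{y} + \vec{u}$. The map $\tau$ that fixes $P$ pointwise and takes $\vec{y}$ to $\vec{x}$ lies in $\SL(A)$.

\medskip
\noindent
{\bf Case $d=2$.}
Here $Y_0(A) = \Z$, and $\St(A)$ is spanned by the differences $x-y$ of distinct points of $\Proj(A)$. Choose a third point $u$ and take $P = u$. Then $x-y = (\tau-1)(y-u)$, which is zero in the coinvariants.

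\medskip
\noindent
{\bf Case $d=3$.}
Here $\Tits(A)$ is the incidence graph of points and lines in the plane $\Proj(A)$. A triangle with vertices $x,y,z$ gives an apartment, namely the hexagon $x, xy, y, yz, z, zx$. The classes $[x,y,z]$ of these hexagons span $\St(A)$, and reordering the vertices changes at most the sign.

Fix a triangle. For points $p$ and $q$, write $p \sim q$ if $[x,y,z] \otimes (p-q)$ is zero in the coinvariants. This is an equivalence relation, and we must show that all points are equivalent.

Call a line a {\em cevian} if it passes through a vertex of the triangle and is not a side. We claim that any two points $p,q$ of a cevian $P$ are equivalent. By symmetry, we can assume that $P$ passes through $z$. It then meets the side $xy$ in a point $u \neq x,y$. Cutting the triangle along $P$ gives
\[
[x,y,z] = [x,u,z] - [y,u,z] = (\tau-1)[y,u,z].
\]
Since $\tau$ fixes $p$ and $q$, we get
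\[
[x,y,z] \otimes (p-q) = (\tau-1)\bigl([y,u,z] \otimes (p-q)\bigr),
\]
which proves the claim.

Every point lies on a cevian, so every point is equivalent to a vertex. The point spanned by $\vec{x}+\vec{y}+\vec{z}$ lies on no side, so it is joined by cevians to all three vertices. Hence all points are equivalent.

\medskip
\noindent
{\bf Case $d \geq 4$.}
Apply Lemma \ref{lemma:sequence} to the group $\SL(A)$ with $i=0$, with $D = \{d-2,d-4,\ldots\}$, and with $s = d-3$. The opposite pairs are the decompositions $A = B \oplus W$ with $\dim W = 3$. A vertex of $(\Lk B)_D$ is either a subspace of $B$ of dimension $d-4, d-6, \ldots$, or a subspace of dimension $d-2$ containing $B$. The latter correspond to the points of $\Proj(W)$. Thus $(\Lk B)_D$ is a join, and
\[
Z_D(\Lk B) \cong Y_{d-4}(B) \otimes Y_1(W).
\]
It follows that $(\St(A) \otimes Y_{d-2}(A))_{\SL(A)}$ is a quotient of
\[
\bigl(\St(B) \otimes Y_{d-4}(B) \otimes \St(W) \otimes Y_1(W)\bigr)_L.
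\]
The subgroup $\SL(W)$ of $L$ acts trivially on the first two factors, so this vanishes by the case $d=3$.
\end{proof}

\section{Vanishing}
\label{section:vanishing}

We carry out the induction in \S \ref{section:induction} and deduce Theorem \ref{theorem:main} in \S \ref{section:proof}.

\subsection{The induction}
\label{section:induction}

\begin{lemma}
\label{lemma:induction}
For $m \geq 1$ and $n \geq 2m$, we have
\[
\HH_i\bigl(G_n;\St(V_n) \otimes Y_{n-2m}(V_n)\bigr) = 0 \quad \text{for $i<m$}.
\]
\end{lemma}

\begin{proof}
We induct on $m$, for all $n$ at once. If $m=1$ and we are in a linear case, then this follows from Lemma \ref{lemma:coinvariants} with $A = V_n$. In all other situations, $s = n-2m+2$ is a type of $\Tits(V_n)$, and $s \geq 2$. Apply Lemma \ref{lemma:sequence} with $D = \{s-2,s-4,\ldots\}$ and $i<m$. Its middle term is the group we want to kill, so it suffices to show that the outer terms vanish.

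The right-hand term is $\HH_{i-1}(G_n;\St(V_n) \otimes Y_{n-2(m-1)}(V_n))$. This vanishes by induction, or trivially if $m=1$.

All types in $D$ are less than $s$, so $Z_D(\Lk A) = Y_{s-2}(A)$. Each summand of the left-hand term therefore has the form
\[
\HH_i(L;M \otimes \St(W)), \quad \text{where} \quad M = \St(A) \otimes Y_{s-2}(A) \quad \text{and} \quad W \cong V_{2m-2}.
\]
The normal subgroup $G(W)$ of $L$ acts trivially on the free abelian group $M$, so
\[
\HH_j(G(W);M \otimes \St(W)) \cong M \otimes \HH_j(G(W);\St(W)).
\]
This vanishes for $j<m-1$: if $m \geq 2$, use the inductive hypothesis with $2m-2$ in place of $n$. By Lemma \ref{lemma:corner}, our summand is zero for $i<m-1$, and for $i=m-1$ it equals
\[
\bigl(M \otimes \HH_{m-1}(G(W);\St(W))\bigr)_L.
\]
The subgroup $\SL(A)$ of $L$ commutes with $G(W)$ and acts trivially on $W$, so it acts only on the factor $M$. Since $M_{\SL(A)} = 0$ by Lemma \ref{lemma:coinvariants}, this group vanishes too.
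\end{proof}

\subsection{The proof of Theorem \ref{theorem:main}}
\label{section:proof}

First assume that $R = \Z$, and let $m \geq 0$. Taking $n = 2m$ in Lemma \ref{lemma:induction} gives
\begin{equation}
\label{eqn:even}
\HH_i(G_{2m};\St(V_{2m})) = 0 \quad \text{for $i<m$},
\end{equation}
a statement that is vacuous if $m=0$. This proves (a) for even $n$.

Now let $n = 2m+1$. For $\GL_1$, $\SL_1$, and $\SO_{1,1}$, the only assertion is that $\HH_0(G_1;\St(G_1;\Z))$ is cyclic. This holds because the Steinberg representation has rank one. For all other groups, $1$ is a type and $G_n$ is transitive on the opposite pairs with $\dim A = 1$. (In the polar cases this is Witt's theorem. For orthogonal groups, one corrects the determinant if necessary by a reflection of $W \neq 0$.) Lemma \ref{lemma:sequence} with $D = \emptyset$ and $s=1$ thus gives an exact sequence
\[
\HH_i(L;\St(W)) \longrightarrow \HH_i(G_n;\St(V_n)) \longrightarrow \HH_{i-1}(G_n;\St(V_n) \otimes Y_1(V_n)),
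\]
where $W \cong V_{2m}$. For $i \leq m$, the right-hand term vanishes, by Lemma \ref{lemma:induction} or trivially if $m=0$. By \eqref{eqn:even} and Lemma \ref{lemma:corner}, the left-hand term vanishes for $i<m$ and is a quotient of $\HH_m(G_{2m};\St(V_{2m}))$ for $i=m$. This proves (a) for odd $n$, and it also proves (b).

Finally, let $R$ be arbitrary. For $n \geq 2i$, we have just shown that $\HH_{i-1}(G_n;\St(G_n;\Z)) = 0$. Since $\St(G_n;\Z)$ is free abelian, the universal coefficient theorem gives
\[
\HH_i(G_n;\St(G_n;R)) \cong \HH_i(G_n;\St(G_n;\Z)) \otimes R \quad \text{for $n \geq 2i$}.
\]
Both (a) and (b) now follow from the case $R = \Z$. \qed

\end{document}
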